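\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\newtheorem*{step1}{Step 1}
\newtheorem*{step2}{Step 2}
\newtheorem*{step3}{Step 3}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rt}{\rho^{(2)}}
\newcommand{\sms}{\setminus}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}

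\title[The $L^2$-torsion of automorphisms of right-angled groups]{The $L^2$-torsion of automorphisms of right-angled Artin and Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the $L^2$-torsion of an arbitrary automorphism of a right-angled Artin or Coxeter group. The formula is a convolution polynomial in the Lyapunov spectra of certain automorphisms of free products, and its coefficients are Euler characteristics of subgraphs.

We deduce a combinatorial characterization of the graphs whose group has an automorphism with non-zero $L^2$-torsion. We also obtain a formula for the $L^2$-torsion of a product of two automorphisms, which turns out not to be additive.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a group is called \emph{admissible} if it is residually finite and has a subgroup of finite index with a finite classifying space. Right-angled Artin groups, right-angled Coxeter groups and surface groups are admissible. We write $\chi$ for the rational Euler characteristic.

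\subsection{Introduction to the $L^2$-torsion of an automorphism}
Let $\varphi$ be an automorphism of an admissible group $A$. The group $A\rtimes_\varphi\Z$ is $L^2$-acyclic, and its $L^2$-torsion is a real number which we denote by $\rt(\varphi)$. If $A$ has torsion, one passes to a torsion-free characteristic subgroup of finite index and divides by the index. The next theorem collects the main computations of this number.

\begin{theorem}\label{thm:known}
Let $\varphi$ be an automorphism of an admissible group $A$.
\begin{enumerate}[font=\normalfont]
\item We have $\rt(\varphi^k)=k\cdot\rt(\varphi)$ for all $k\geqslant 1$.
\item If $A=H_1*_EH_2$ is an amalgam of admissible groups, each preserved by $\varphi$, then $\rt(\varphi)=\rt(\varphi|_{H_1})+\rt(\varphi|_{H_2})-\rt(\varphi|_E)$.
\item For every admissible group $B$ we have $\rt(\varphi\times\id_B)=\chi(B)\cdot\rt(\varphi)$.
\item If $\varphi$ is induced by an orientation preserving homeomorphism of a compact orientable surface of negative Euler characteristic, then $\rt(\varphi)=-\vol(\varphi)/6\pi$. Here $\vol(\varphi)$ is the total volume of the hyperbolic pieces of the mapping torus.
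\item If $A$ is one-ended and hyperbolic, then, after passing to a power, $\rt(\varphi)$ is the sum of the $L^2$-torsions of the automorphisms induced on the flexible vertex groups of the JSJ decomposition.
\item If $\varphi$ grows polynomially, and either $A$ is a right-angled Coxeter group or $A$ is a right-angled Artin group and $\varphi$ is untwisted, then $\rt(\varphi)=0$.
\end{enumerate}
\end{theorem}

For the first three statements we refer to \cite[Section~7.4]{Lu02}. The fourth rests on the work of L\"uck and Schick \cite{LS99}. The last two were proved by Hughes and L\"uck \cite{HL25}, who also treat relatively hyperbolic groups. The sixth statement answers part of a question of Andrew, Guerch, Hughes and Kudlinska \cite{AGHK}. For free groups, Clay \cite{Cl17} bounds the $L^2$-torsion in terms of the exponentially growing strata of a train track representative.

These results leave open what happens for an exponentially growing automorphism of a right-angled group. They do not even cover the automorphism $\varphi\times\varphi$ of $F_2\times F_2$, where $\varphi$ is the monodromy of the figure-eight knot.

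\subsection{The main results}
Our goal is to answer the following question.

\begin{question}
What is the $L^2$-torsion of an automorphism of a right-angled Artin or Coxeter group? For which defining graphs can it be non-zero?
\end{question}

The answer is best expressed through a finer invariant. An automorphism $\varphi$ acts on the $L^2$-homology of $A$, and the Lyapunov exponents of this action in degree $p$ form a measure on $\R$ of total mass $b_p^{(2)}(A)$. We call the alternating sum of these measures the \emph{Lyapunov measure} $\nu(\varphi)$. It is a compactly supported signed measure of total mass $\chi(A)$, and
\begin{equation}\label{eq:rho}
\rt(\varphi)\,=\,\int_\R x^+\,d\nu(\varphi)(x),\qquad\text{where } x^+:=\max\{x,0\}.
\end{equation}
The precise definition is given in Section~\ref{sec:prel}. There we also show that $\nu(\varphi)$ is the second derivative of the twisted $L^2$-torsion function of the mapping torus. For a surface it thus carries the same information as the $L^2$-Alexander torsion of \cite{DFL16}.

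Our first result concerns direct products. We write $*$ for the convolution of measures.

\begin{theorem}\label{thm:product}
For automorphisms $\varphi_1,\varphi_2$ of admissible groups we have $\nu(\varphi_1\times\varphi_2)=\nu(\varphi_1)*\nu(\varphi_2)$. In particular
\[\rt(\varphi_1\times\varphi_2)\,=\,\iint (x+y)^+\,d\nu(\varphi_1)(x)\,d\nu(\varphi_2)(y).\]
\end{theorem}

In view of Theorem~\ref{thm:known} (3) one might have expected the answer to be $\rt(\varphi_1\times\id)+\rt(\id\times\varphi_2)$. In Section~\ref{sec:examples} we will see that this is wrong for every pair of pseudo-Anosov maps.

The main theorem requires some notation. Let $\Gamma$ be a finite simplicial graph. We identify sets of vertices with induced subgraphs.
\begin{enumerate}
\item We denote by $A_\Gamma$ either the right-angled Artin group (the \emph{Artin case}) or the right-angled Coxeter group (the \emph{Coxeter case}). For $\Theta\subset\Gamma$ we write
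\[\chi(\Theta):=\chi(A_\Theta)=\sum_\sigma(-c)^{|\sigma|}.\]
The sum runs over the cliques $\sigma\subset\Theta$, including the empty one, with $c=1$ in the Artin case and $c=\frac12$ in the Coxeter case.
\item We write $\lk(v)$ and $\st(v)$ for the link and the star of a vertex in $\Gamma$, and $\Theta^\perp:=\bigcap_{v\in\Theta}\lk(v)$, with $\emptyset^\perp=\Gamma$. A vertex $w\neq u$ \emph{dominates} $u$ if $\lk(u)\subset\st(w)$.
\item A \emph{partial conjugation} conjugates the vertices of one component of $\Gamma\sms\st(w)$ by $w$. In the Artin case we also have the \emph{inversions} $u\mapsto u^{-1}$ and the \emph{transvections} $u\mapsto uw$, where $w$ dominates $u$. Elements of the group generated by these \emph{elementary} automorphisms are called \emph{pure}.
\item A subgraph $\Theta$ is \emph{invariant} if it satisfies the following conditions.
\begin{itemize}
\item[(I1)] For every $w\notin\Theta$, the subgraph $\Theta$ meets at most one component of $\Gamma\sms\st(w)$.
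\item[(I2)] (Artin case only.) Every vertex that dominates a vertex of $\Theta$ lies in $\Theta$.
\end{itemize}
\end{enumerate}
The pure automorphisms have finite index in $\operatorname{Aut}(A_\Gamma)$, by Servatius \cite{Se89} and Laurence \cite{La95} in the Artin case and by Tits \cite{Ti88} and M\"uhlherr \cite{Mu98} in the Coxeter case. By Theorem~\ref{thm:known} (1) it suffices to study pure automorphisms. A pure $\varphi$ induces an outer automorphism $\varphi_\Theta$ of $A_\Theta$ for each invariant $\Theta$, see Section~\ref{sec:invariant}.

\begin{definition}
A \emph{node} is an invariant subgraph $\Delta$ with $\Delta^{\perp\perp}=\Delta$ such that
\begin{itemize}
\item[(N1)] $\Delta$ meets at least three components of $\Gamma\sms\Delta^\perp$, or
\item[(N2)] (Artin case only) $\Delta$ consists of two vertices with the same link.
\end{itemize}
The non-empty intersections $\Delta_1,\dots,\Delta_m$ of $\Delta$ with the components of $\Gamma\sms\Delta^\perp$ are the \emph{parts} of $\Delta$. In the Artin case a part is \emph{free} if the corresponding component is a single vertex. In the Coxeter case no part is free.

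A \emph{cluster} is a set $\cS$ of nodes such that $\Delta'\subset\Delta^\perp$ for any two distinct $\Delta,\Delta'\in\cS$. We write $\cS^\perp:=\bigcap_{\Delta\in\cS}\Delta^\perp$. The empty set is a cluster, with $\cS^\perp=\Gamma$.
\end{definition}

For a node $\Delta$ the group $A_\Delta$ is the free product of the $A_{\Delta_i}$, and the non-free parts are invariant. Given a pure $\varphi$ we set
\[\kappa_\Delta:=\sum_{\Delta_i\text{ non-free}}\nu(\varphi_{\Delta_i})-\nu(\varphi_\Delta),\qquad \eta_\Delta:=(m-1)\,\delta_0-\kappa_\Delta .\]
By Lemma~\ref{lem:kappa}, $\kappa_\Delta$ is a positive measure of mass $m-1$. It is the Lyapunov spectrum of $\varphi_\Delta$ relative to the non-free factors, and it is computed from a single Fox matrix. For a cluster $\cS$ let $\eta_\cS$ be the convolution of the $\eta_\Delta$ with $\Delta\in\cS$, where $\eta_\emptyset=\delta_0$. We can now state the main theorem.

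\begin{theorem}\label{thm:main}
Let $\varphi$ be a pure automorphism of a right-angled Artin or Coxeter group $A_\Gamma$. Then
\[\nu(\varphi)\,=\,\sum_{\cS\text{ cluster}}\chi(\cS^\perp)\cdot\eta_\cS .\]
In particular
\[\rt(\varphi)\,=\,\sum_{\cS\neq\emptyset}\chi(\cS^\perp)\int_\R x^+\,d\eta_\cS(x).\]
\end{theorem}

The nodes play the role of the flexible vertices in Theorem~\ref{thm:known} (5). The analogy is closest if every cluster has at most one element, since the formula then reads
\[\rt(\varphi)\,=\,\sum_{\Delta\text{ node}}\chi(\Delta^\perp)\cdot\Big(\rt(\varphi_\Delta)-\sum_{\Delta_i\text{ non-free}}\rt(\varphi_{\Delta_i})\Big).\]
Theorem~\ref{thm:main} does not evaluate the measures $\kappa_\Delta$ themselves, and for a free group it is a tautology. It does suffice to answer the second half of our question completely.

\begin{theorem}\label{thm:criterion}
A right-angled Artin or Coxeter group $A_\Gamma$ has an automorphism with non-zero $L^2$-torsion if and only if $\Gamma$ has a non-empty cluster $\cS$ with $\chi(\cS^\perp)\neq0$.
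\end{theorem}

Several ingredients come from earlier work. Determinants in crossed products by $\Z$ were related to Brown measures and Lyapunov exponents by Deninger \cite{De11}, and our analytic input is a theorem of Haagerup and Schultz \cite{HS09}. The conditions (I1) and (I2) are those of Day and Wade \cite{DW19}. Invariant amalgam decompositions were constructed by Fioravanti \cite{Fi24} for untwisted automorphisms, and they underlie the vanishing results of \cite{AGHK,HL25}. Nodes of type (N1) are a variant of the separating intersections of links of \cite{GPR12,SS19}.

\subsection*{Organization}
In Section~\ref{sec:prel} we define the Lyapunov measure and prove Theorem~\ref{thm:product}. In Section~\ref{sec:invariant} we establish five rules which it obeys on invariant subgraphs. In Section~\ref{sec:proof} we show that these rules determine it, which gives Theorem~\ref{thm:main}. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}, and Section~\ref{sec:examples} contains examples.

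\subsection*{Conventions}
Hilbert modules are finitely generated, and their homology is the reduced one. The symbol $\det$ denotes the regular Fuglede--Kadison determinant, which is zero on operators that are not injective.

\section{Preliminaries}\label{sec:prel}
Our reference for Hilbert modules and $L^2$-torsion is \cite{Lu02}.

\subsection{The Lyapunov measure of an operator}
Let $G$ be a countable group and let $T$ be an endomorphism of a Hilbert $\NN(G)$-module $V$. The \emph{Brown measure} \cite{Br86} of $T$ is the compactly supported measure $\mu_T$ on $\C$, of mass $\dim_{\NN(G)}V$, with
\[\ln\det(T-z)=\int_\C\ln|w-z|\,d\mu_T(w)\qquad\text{for all } z\in\C.\]
We denote by $\lambda(T)$ its image under $w\mapsto\ln|w|$. This is a measure on $[-\infty,\infty)$, and it has compact support in $\R$ if $T$ is invertible. We use two known facts.

\begin{theorem}\label{thm:HS}\mbox{}
\begin{enumerate}[font=\normalfont]
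\item If $V'\subset V$ is a closed $T$-invariant submodule, then $\mu_T$ is the sum of the Brown measures of the operators induced on $V'$ and on $V/V'$.
\item As $n\to\infty$, the spectral distribution of $|T^n|^{1/n}$ converges weakly to the image of $\mu_T$ under $w\mapsto|w|$.
\end{enumerate}
\end{theorem}

The first statement is due to Brown \cite{Br86}, see also \cite[Proposition~2.24]{HS07}. The second follows from \cite[Theorem~8.1]{HS09}. That theorem is stated for $\mathrm{II}_1$ factors, which is no restriction, as the endomorphism algebra of $V$ with its normalized trace embeds in such a factor.

By (2) we have $\lambda(T^*)=\lambda(T)$, and $\lambda(T^k)$ is the image of $\lambda(T)$ under $x\mapsto kx$. Moreover $\lambda(T)$ is unchanged by induction to a larger group, and it is multiplied by the index under restriction to a subgroup of finite index.

\begin{lemma}\label{lem:operators}\mbox{}
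\begin{enumerate}[font=\normalfont]
\item If $S\colon V\to V'$ is a weak isomorphism and $ST=T'S$, then $\lambda(T)=\lambda(T')$.
\item If $T_i$ is an endomorphism of a Hilbert $\NN(G_i)$-module for $i=1,2$, then over $\NN(G_1\times G_2)$ we have $\lambda(T_1\otimes T_2)=\lambda(T_1)*\lambda(T_2)$.
\item If $T_*$ is an endomorphism of a finite Hilbert chain complex, then $\sum_p(-1)^p\lambda(T_p)=\sum_p(-1)^p\lambda(H_p(T_*))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For an operator $X$ let $F_X(r)$ be the supremum of the dimensions of the submodules on which $X$ has norm at most $r$. This is the distribution function of $|X|$. Given $\varepsilon>0$, there are $c>0$ and a submodule $V_0\subset V$ of codimension at most $\varepsilon$ on which $\|Sv\|\geqslant c\|v\|$. If $T^n$ has norm at most $r^n$ on $L$, then $T'^n$ has norm at most $c^{-1}\|S\|r^n$ on $S(L\cap V_0)$. Hence
\[F_{T'^n}\big(c^{-1}\|S\|r^n\big)\,\geqslant\, F_{T^n}(r^n)-\varepsilon .\]
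Let $n\to\infty$ and then $\varepsilon\to0$. Theorem~\ref{thm:HS} (2) gives $\lambda(T')([-\infty,x])\geqslant\lambda(T)([-\infty,x])$ at all common points of continuity, and hence for all $x$. The opposite inequality follows by applying this to the relation $S^*T'^*=T^*S^*$.

(2) We have $|(T_1\otimes T_2)^n|^{1/n}=|T_1^n|^{1/n}\otimes|T_2^n|^{1/n}$. The spectral distribution of the right-hand side is the image of the product of the two spectral distributions under multiplication. Now apply Theorem~\ref{thm:HS} (2). (A more general result on commuting operators is proved in \cite{Sc06}.)

(3) Let $B_p\subset Z_p\subset C_p$ be the closure of the boundaries and the cycles. By Theorem~\ref{thm:HS} (1), $\lambda(T_p)$ is the sum of the measures for $B_p$, $Z_p/B_p$ and $C_p/Z_p$. The differential induces a weak isomorphism $C_p/Z_p\to B_{p-1}$, so by (1) these two contributions cancel in the alternating sum.
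\end{proof}

\subsection{The Lyapunov measure of an automorphism}
Let $\varphi$ be an automorphism of an admissible group $A$. We write $G=A\rtimes_\varphi\langle t\rangle$, where $tat^{-1}=\varphi(a)$. We say that a $\C G$-module $M$ is \emph{of finite type} if, as a $\C A$-module, it has a finite resolution $P_*$ by finitely generated projective modules. The trivial module $\C$ is of finite type.

The action of $t$ on $M$ lifts to a chain map $F\colon P_*\to P_*$ with $F(ax)=\varphi(a)F(x)$. It is unique up to chain homotopy and it is a chain homotopy equivalence. We obtain an endomorphism $T_*$ of the Hilbert $\NN(G)$-chain complex $\ell^2(G)\otimes_{\C A}P_*$ by setting
\[T_*(\xi\otimes x):=\xi t^{-1}\otimes F(x).\]
The operators $H_p(T_*)$ are invertible, and up to conjugation by isomorphisms they do not depend on any choices.

\begin{definition}
We set $\nu(M):=\sum_p(-1)^p\lambda(H_p(T_*))$ and $\nu(\varphi):=\nu(\C)$.
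\end{definition}

These are compactly supported signed measures on $\R$. By Lemma~\ref{lem:operators} (3) we also have $\nu(M)=\sum_p(-1)^p\lambda(T_p)$.

\begin{proposition}\label{prop:basic}\mbox{}
\begin{enumerate}[font=\normalfont]
\item The measure $\nu(\varphi)$ has mass $\chi(A)$ and depends only on the outer class of $\varphi$. We have $\nu(\id_A)=\chi(A)\delta_0$. If $A$ is $L^2$-acyclic, then $\nu(\varphi)=0$.
\item If $A'\subset A$ has finite index and $\varphi(A')=A'$, then $\nu(\varphi|_{A'})=[A:A']\cdot\nu(\varphi)$.
\item If $0\to M'\to M\to M''\to0$ is an exact sequence of $\C G$-modules of finite type, then $\nu(M)=\nu(M')+\nu(M'')$.
\item Let $H\subset A$ be admissible with $\varphi(H)=bHb^{-1}$, and let $t$ act on $\C[A/H]$ by $t\cdot aH=\varphi(a)bH$. Then $\nu(\C[A/H])=\nu(\varphi_H)$, where $\varphi_H(h)=b^{-1}\varphi(h)b$.
\item If $A=H_1*_EH_2$ is an amalgam of admissible groups, each preserved by $\varphi$, then $\nu(\varphi)=\nu(\varphi|_{H_1})+\nu(\varphi|_{H_2})-\nu(\varphi|_E)$.
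\end{enumerate}
\end{proposition}

\begin{proof}
(1) The mass is $\sum_p(-1)^pb_p^{(2)}(A)=\chi(A)$. Changing $\varphi$ by an inner automorphism replaces $t$ by $at$ and $F$ by $aF$ for some $a\in A$, which leaves $T_*$ unchanged. For $\varphi=\id$ we can take $F=\id$, and then each $T_p$ is unitary. The last assertion holds by definition.

(2) Let $G'=A'\rtimes\langle t\rangle$. The restriction of $\ell^2(G)\otimes_{\C A}P_*$ to $G'$ is $\ell^2(G')\otimes_{\C A'}P_*$, compatibly with $T_*$.

(3) Lift $M'\to M$ to a map $g\colon P'_*\to P_*$ of resolutions, and choose a $\varphi$-semilinear homotopy $h$ with $Fg-gF'=\partial h+h\partial$. The mapping cone of $g$ resolves $M''$, and $(x',x)\mapsto(F'x',Fx+hx')$ lifts the action of $t$. This map is triangular, so Theorem~\ref{thm:HS} (1) gives $\lambda(T''_p)=\lambda(T'_{p-1})+\lambda(T_p)$.

(4) Let $Q_*$ be a resolution of $\C$ over $\C H$, with a lift $F_H$ for $\varphi_H$. We take $P_*=\C A\otimes_{\C H}Q_*$ and $F(a\otimes x)=\varphi(a)b\otimes F_H(x)$. Then $T_*$ is the operator $\xi\otimes x\mapsto\xi(b^{-1}t)^{-1}\otimes F_H(x)$ on $\ell^2(G)\otimes_{\C H}Q_*$. It is induced from the corresponding operator for the subgroup $H\rtimes\langle b^{-1}t\rangle$.

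(5) Apply (3) and (4) to the augmented chain complex
\[0\to\C[A/E]\to\C[A/H_1]\oplus\C[A/H_2]\to\C\to0\]
of the Bass--Serre tree.
\end{proof}

\subsection{$L^2$-torsions}
For $s\in\R$ let $\rt(\varphi;s)$ be the $L^2$-torsion of the mapping torus twisted, in the sense of \cite{Lu18}, by the character of $G$ that is trivial on $A$ and sends $t$ to $e^{-s}$. We use the standard cell structure of the mapping torus, with the lifts specified in the proof below. Other lifts change the function by a linear term. Note that $\rt(\varphi;0)=\rt(\varphi)$. The next proposition contains \eqref{eq:rho} as a special case.

\begin{proposition}\label{prop:rho}
For all $s\in\R$ we have $\rt(\varphi;s)=\int_\R(x+s)^+\,d\nu(\varphi)(x)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:basic} (2) we may assume that $A$ has a finite classifying space. Let $P_*$ be the cellular chain complex of its universal cover. We lift the cells so that the twisted $L^2$-chain complex of the mapping torus is the based mapping cone of $1-e^sT_*$.

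For $z\in\C$ with $|z|=1$, the character with $A\mapsto1$ and $t\mapsto z^{-1}$ defines a trace preserving automorphism of $\NN(G)$ that carries $T_p$ to $zT_p$. Therefore $\mu_{T_p}$ is invariant under rotations, and Jensen's formula gives
\[\ln\det(1-e^sT_p)=\int_\C\ln|1-e^sw|\,d\mu_{T_p}(w)=\int(x+s)^+\,d\lambda(T_p)(x).\]
In particular $1-e^sT_p$ is a weak isomorphism of determinant class. The cone has a filtration whose quotients are the two-term complexes $1-e^sT_p$, in degrees $p+1$ and $p$. The sum formula \cite[Theorem~3.35 (1)]{Lu02} now gives $\rt(\varphi;s)=\sum_p(-1)^p\ln\det(1-e^sT_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $G$, $G_1$, $G_2$ be the mapping tori of $\varphi_1\times\varphi_2$, $\varphi_1$, $\varphi_2$. We embed $G$ in $G_1\times G_2$ by $t\mapsto(t_1,t_2)$, and we use the tensor product of two resolutions with the lift $F_1\otimes F_2$. After induction to $G_1\times G_2$, the operator $T_n$ becomes $\bigoplus_{p+q=n}T^1_p\otimes T^2_q$. By Lemma~\ref{lem:operators} (2),
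\[\nu(\varphi_1\times\varphi_2)=\sum_{p,q}(-1)^{p+q}\lambda(T^1_p)*\lambda(T^2_q)=\nu(\varphi_1)*\nu(\varphi_2).\qedhere\]
\end{proof}

We finish this section with the case of surfaces.

\begin{lemma}\label{lem:surface}
Let $\sigma$ be induced by an orientation preserving homeomorphism of a compact orientable surface $\Sigma$ with $\chi(\Sigma)<0$. Then $\kappa(\sigma):=-\nu(\sigma)$ is a positive measure of mass $|\chi(\Sigma)|$. It is symmetric under $x\mapsto-x$, and $\int x^+\,d\kappa(\sigma)=\vol(\sigma)/6\pi$.
\end{lemma}

\begin{proof}
The $L^2$-homology of $\pi_1(\Sigma)$ is concentrated in degree one, which gives the first assertion. The function $\exp(-\rt(\sigma;s))$ is the $L^2$-Alexander torsion of the fibered class. By the symmetry theorem of Dubois, Friedl and L\"uck \cite[Theorem~1.1]{DFL15}, the difference $\rt(\sigma;s)-\rt(\sigma;-s)$ is linear in $s$. By Proposition~\ref{prop:rho} the second derivative of $\rt(\sigma;s)$ is the reflection of $\nu(\sigma)$, so $\nu(\sigma)$ is symmetric. The last assertion is Theorem~\ref{thm:known} (4).
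\end{proof}

\section{Invariant subgraphs}\label{sec:invariant}
Throughout this section and the next we fix a pure automorphism $\varphi$ of $A_\Gamma$. Intersections of invariant subgraphs are invariant. When we verify that a subgraph of an invariant subgraph $\Theta$ is invariant, we only need to consider vertices $w\in\Theta$, both in (I1) and in (I2). We will use this without further mention.

\begin{lemma}\label{lem:representative}
If $\Theta_1$, $\Theta_2$ and $\Theta_1\cup\Theta_2$ are invariant, then the outer class of $\varphi$ contains an automorphism that preserves both $A_{\Theta_1}$ and $A_{\Theta_2}$.
\end{lemma}

\begin{proof}
It is enough to treat elementary automorphisms. Inversions and transvections preserve both subgroups, by (I2). Consider the conjugation of a component $D$ of $\Gamma\sms\st(w)$ by $w$. Its outer class also contains the conjugation of all the other components by $w^{-1}$. Both representatives preserve $A_{\Theta_i}$ if $w\in\Theta_i$. Let $\Theta$ be the union of those $\Theta_i$ that do not contain $w$. It is invariant, so by (I1) one of the two representatives fixes $\Theta$ pointwise.
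\end{proof}

In particular, for an invariant $\Theta$ some representative of $\varphi$ preserves $A_\Theta$. The normalizer of $A_\Theta$ is $A_\Theta\times A_{\Theta^\perp}$ by \cite[Proposition~3.13]{AM15}, so the restriction is a well-defined outer automorphism $\varphi_\Theta$. The assignment $\varphi\mapsto\varphi_\Theta$ is a homomorphism. We abbreviate $\nu(\Theta):=\nu(\varphi_\Theta)$.

\begin{lemma}\label{lem:dichotomy}
Let $\Lambda\subset\Gamma$ be such that $\Lambda^\perp$ meets at least three components of $\Gamma\sms\Lambda$. If an invariant subgraph $\Theta$ meets two components of $\Gamma\sms\Lambda$, then $\Lambda^\perp\subset\Theta$.
\end{lemma}

\begin{proof}
Let $w\in\Lambda^\perp$. Every component of $\Gamma\sms\Lambda$ that does not contain $w$ is a component of $\Gamma\sms\st(w)$. By (I1), we therefore have $w\in\Theta$ as soon as $\Theta$ meets two components that do not contain $w$. This applies to some $w$ outside the two given components. So $\Theta$ meets three components, and then it applies to every $w\in\Lambda^\perp$.
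\end{proof}

It follows that an invariant subgraph which meets two parts of a node contains that node. For a node of type (N2), condition (I2) gives more: an invariant subgraph that meets it contains it.

\begin{lemma}\label{lem:kappa}
Let $\Delta$ be a node with $m$ parts. Its non-free parts are invariant, and $\kappa_\Delta$ is a positive measure of mass $m-1$.
\end{lemma}

\begin{proof}
Let $\Delta_i=\Delta\cap C$ be a non-free part, where $C$ is a component of $\Gamma\sms\Delta^\perp$. For $w\in\Delta\sms C$ the set $C$ is a component of $\Gamma\sms\st(w)$, which gives (I1). In the Artin case each $u\in\Delta_i$ has a neighbor in $C$, so no $w\in\Delta\sms C$ dominates $u$. This gives (I2).

If all parts are free, then $A_\Delta$ is free of rank $m\geqslant 2$, and $\kappa_\Delta=-\nu(\Delta)$ is the measure in degree one. Otherwise let $K$ be the kernel of the augmentation $\bigoplus\C[A_\Delta/A_{\Delta_i}]\to\C$, where the sum runs over the non-free parts. By Proposition~\ref{prop:basic} (3) and (4) we have $\kappa_\Delta=\nu(K)$. The module $K$ is isomorphic to the module of $1$-chains of a Bass--Serre tree with trivial edge stabilizers and $m-1$ orbits of edges. Hence it is free of rank $m-1$, and $\nu(K)=\lambda(T)$ for a single $(m-1)\times(m-1)$ matrix $T$.
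\end{proof}

\begin{definition}\label{def:rules}
Let $f$ be a function from the invariant subgraphs of $\Gamma$ to the compactly supported signed measures on $\R$. We say that $f$ \emph{obeys the rules} if the following hold whenever all the subgraphs at which $f$ is evaluated are invariant.
\begin{itemize}
\item[(R1)] If $\Theta$ has at most one vertex, then $f(\Theta)=\chi(\Theta)\delta_0$. In the Artin case $f(\Theta)=0$ if $\Theta$ has a \emph{cone point}, that is, a vertex adjacent to all its other vertices.
\item[(R2)] If $\Theta$ is the join of $\Theta_1$ and $\Theta_2$, then $f(\Theta)=f(\Theta_1)*f(\Theta_2)$.
\item[(R3)] If $\Theta=\Theta_1\cup\Theta_2$ and no edge connects $\Theta_1\sms\Theta_2$ to $\Theta_2\sms\Theta_1$, then $f(\Theta)=f(\Theta_1)+f(\Theta_2)-f(\Theta_1\cap\Theta_2)$.
\item[(R4)] (Artin case only.) If $\Theta=\Theta'\sqcup\{u\}$ and $u$ is an isolated vertex of $\Theta$, then $f(\Theta)=f(\Theta')-\delta_0$.
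\item[(R5)] If $\Delta$ is a node with $m$ parts, then $f(\Delta)=\sum_{\Delta_i\text{ non-free}}f(\Delta_i)-(m-1)\delta_0+\eta_\Delta$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:nurules}
The function $\Theta\mapsto\nu(\Theta)$ obeys the rules.
\end{proposition}

\begin{proof}
Rule (R1) follows from Proposition~\ref{prop:basic} (1), because the trivial group and $\Z/2$ have no non-trivial automorphisms and a group with a direct factor $\Z$ is $L^2$-acyclic. Rules (R2) and (R3) follow from Lemma~\ref{lem:representative} together with Theorem~\ref{thm:product} and Proposition~\ref{prop:basic} (5). Rule (R5) is the definition of $\eta_\Delta$.

For (R4) write $H=A_{\Theta'}$, so that $A_\Theta=H*\langle u\rangle$. Apply the proof of Lemma~\ref{lem:representative} to $\Theta'$ and $\Theta$. The representatives of elementary automorphisms chosen there preserve $H$ and send $u$ into $Hu^{\pm1}H$. So we may assume that $\varphi(H)=H$ and $\varphi(u)=hu^{\pm1}h'$ with $h,h'\in H$. The kernel $K$ of the augmentation $\C[A_\Theta/H]\to\C$ is free on the element $e=uH-H$, and $t\cdot e$ equals $he$ or $-hu^{-1}e$. The operator $T$ of $K$ is therefore unitary. By Proposition~\ref{prop:basic} (3) and (4) we get $\nu(\Theta')-\nu(\Theta)=\nu(K)=\delta_0$.
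\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

\subsection{The cluster sum obeys the rules}
We say that a cluster \emph{lies in} $\Theta$ if all its nodes are contained in $\Theta$. For an invariant subgraph $\Theta$ we define
\[R(\Theta):=\sum_{\cS\text{ lies in }\Theta}\chi(\Theta\cap\cS^\perp)\cdot\eta_\cS .\]

\begin{proposition}\label{prop:Rrules}
The function $R$ obeys the rules.
\end{proposition}

\begin{proof}
We will repeatedly use that nodes are disconnected graphs.

(R1) A subgraph with at most one vertex contains no node. A cone point of $\Theta$ belongs to no node contained in $\Theta$. It is therefore a cone point of each $\Theta\cap\cS^\perp$, and in the Artin case all coefficients vanish.

(R2) A disconnected subgraph of a join lies in one of the two factors. So the clusters lying in $\Theta$ are exactly the unions $\cS=\cS_1\sqcup\cS_2$ of clusters lying in $\Theta_1$ and in $\Theta_2$. The graph $\Theta\cap\cS^\perp$ is the join of $\Theta_1\cap\cS_1^\perp$ and $\Theta_2\cap\cS_2^\perp$, and $\chi$ is multiplicative on joins.

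(R3) Each node $\Delta\subset\Theta$ is contained in $\Theta_1$ or in $\Theta_2$. Indeed, if $\Delta$ has type (N1), then one of $\Theta_1,\Theta_2$ meets two of its parts, and if it has type (N2), then one of them meets it.

Let $\cS$ lie in $\Theta$. If $\cS$ lies in $\Theta_1\cap\Theta_2$, then it contributes to all four terms of (R3). These contributions satisfy (R3), because $\chi$ is additive over cliques. Otherwise, after exchanging the indices, some $\Delta\in\cS$ contains a vertex $x\in\Theta_1\sms\Theta_2$. Then $\Delta\subset\Theta_1$. The other nodes of $\cS$ and the set $\Theta\cap\cS^\perp$ are contained in $\lk(x)\cap\Theta\subset\Theta_1$. So $\cS$ makes the same contribution to $R(\Theta)$ and to $R(\Theta_1)$, and none to the other two terms.

(R4) Suppose that a node $\Delta\subset\Theta$ contains $u$. Then $\Delta\not\subset\Theta'$, so $\Theta'$ meets at most one part of $\Delta$, and $\Delta$ has type (N2). But then $\Theta'$ meets $\Delta$ and hence contains it, a contradiction. So every node in $\Theta$ is contained in $\Theta'$, and the non-empty clusters contribute equally to $R(\Theta)$ and $R(\Theta')$. For the empty cluster note that $\chi(\Theta)=\chi(\Theta')-1$.

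(R5) A node properly contained in $\Delta$ meets only one part of $\Delta$, and this part is non-free. There are no edges between different parts. So a non-empty cluster lying in $\Delta$ either equals $\{\Delta\}$ or lies in a single non-free part $\Delta_i$. In the first case it contributes $\chi(\emptyset)\eta_\Delta=\eta_\Delta$. In the second case $\Delta\cap\cS^\perp=\Delta_i\cap\cS^\perp$. Finally $\chi(\Delta)=\sum_i\chi(\Delta_i)-(m-1)$, and the free parts have Euler characteristic zero.
\end{proof}

\subsection{Decomposing invariant subgraphs}
The following proposition is the combinatorial core of the paper.

\begin{proposition}\label{prop:decompose}
For every invariant subgraph $\Theta$, one of the rules \textup{(R1)--(R5)} expresses $f(\Theta)$ in terms of the values of $f$ on invariant proper subgraphs of $\Theta$ and, in the case of \textup{(R5)}, the measure $\eta_\Theta$.
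\end{proposition}

\begin{proof}
We may assume that (R1) does not apply. We distinguish three cases. All statements about domination are to be ignored in the Coxeter case.

\begin{step1}
$\Theta$ is a join of non-empty subgraphs $\Theta_1$ and $\Theta_2$.
\end{step1}

For $w\in\Theta_2$ we have $\Theta_1\subset\st(w)$, so $\Theta_1$ satisfies (I1). If $w\in\Theta_2$ dominated some $u\in\Theta_1$, then $\Theta_2\subset\lk(u)\subset\st(w)$, and $w$ would be a cone point. So $\Theta_1$ is invariant, and by symmetry so is $\Theta_2$. Thus (R2) applies.

\begin{step2}
$\Theta$ is connected and is not a join.
\end{step2}

Since $\Theta$ is not complete, there is a subset $\Sigma\subset\Theta$ such that $\Theta\sms\Sigma$ is disconnected. We choose $\Sigma$ minimal under inclusion. It is non-empty. Let $C_1,\dots,C_n$ be the components of $\Theta\sms\Sigma$. By minimality every vertex of $\Sigma$ has a neighbor in every $C_j$. In particular a component consisting of one vertex lies in $\Sigma^\perp$. As $\Theta$ is not a join, we may assume that $C_1\not\subset\Sigma^\perp$. Then $C_1$ has at least two vertices. We set
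\[\Theta_1:=\Sigma\cup C_1,\qquad\Theta_2:=\Theta\sms(C_1\sms\Sigma^\perp).\]
These are proper subgraphs with union $\Theta$, and no edge connects $\Theta_1\sms\Theta_2\subset C_1$ to $\Theta_2\sms\Theta_1=C_2\cup\dots\cup C_n$. To apply (R3) it remains to show that they are invariant.

Let $w\in\Theta\sms\Theta_1$. The set $C_1$ is connected and disjoint from $\st(w)$, and every vertex of $\Theta_1$ has a neighbor in $C_1$. So $\Theta_1\sms\st(w)$ is connected, and $w$ dominates no vertex of $\Theta_1$.

Now let $w\in\Theta\sms\Theta_2=C_1\sms\Sigma^\perp$, and choose $y\in\Sigma\sms\st(w)$. The components $C_2,\dots,C_n$ are disjoint from $\st(w)$. The vertex $y$ has a neighbor in each of them and is adjacent to all of $C_1\cap\Sigma^\perp$, and every vertex of $\Sigma$ has a neighbor in $C_2$. So $\Theta_2\sms\st(w)$ is connected. Moreover each $u\in\Theta_2$ is adjacent to $y$ (if $u\in\Sigma^\perp$) or has a neighbor in $C_2\cup\dots\cup C_n$ (otherwise). So $w$ does not dominate $u$.

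\begin{step3}
$\Theta$ is disconnected.
\end{step3}

Consider partitions of $\Theta$ into $k\geqslant2$ non-empty \emph{blocks}, such that each block is a union of components of $\Theta$ and is either invariant or a single vertex. The partition into components is an example, since a component with at least two vertices is invariant. We choose such a partition with $k$ minimal. Note the following property.
\begin{itemize}
\item[$(\dagger)$] If $w\in\Theta$ lies outside a block $X$, then $X$ is contained in one component of $\Gamma\sms\st(w)$.
\end{itemize}

First suppose that $k=2$. If both blocks are invariant, then (R3) applies. A single vertex always satisfies (I1), so in the remaining cases we are in the Artin case. If exactly one block is invariant, then (R4) applies. If neither is, then $\Theta=\{u,u'\}$ consists of two non-adjacent vertices that dominate each other. They have the same link $\Lambda$. Every other vertex of $\Lambda^\perp$ would dominate $u$, so $\Lambda^\perp=\Theta$ by (I2). Hence $\Theta$ is a node of type (N2), and (R5) applies.

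From now on let $k\geqslant3$. Among all sets $\lk(a)\cap\lk(b)$, with $a$ and $b$ in different blocks, we choose a set $\Lambda$ that is maximal under inclusion. We have $\Lambda\cap\Theta=\emptyset$, and $\Lambda^\perp$ meets at least two blocks. We record two facts.
\begin{itemize}
\item[(a)] If $x,y\in\Theta\cap\Lambda^\perp$ lie in different blocks, then $\lk(x)\cap\lk(y)=\Lambda$.
\item[(b)] If $w\notin\Lambda\cup\Lambda^\perp$, then $\Lambda^\perp$ meets at most one component of $\Gamma\sms\st(w)$.
\end{itemize}
Here (a) holds by maximality. For (b) note that there is a vertex in $\Lambda\sms\st(w)$, and it is adjacent to all of $\Lambda^\perp$.

\begin{claim}
Vertices of $\Theta\cap\Lambda^\perp$ that lie in different blocks lie in different components of $\Gamma\sms\Lambda$.
\end{claim}

Suppose not. Among all such pairs that lie in the same component, choose $x,y$ whose distance $d$ in $\Gamma\sms\Lambda$ is minimal. By (a) we have $d\geqslant3$. Let $X$ and $Y$ be the blocks of $x$ and $y$. We show that $X\cup Y$ is invariant, which contradicts the minimality of $k$.

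Let $w\in\Theta\sms(X\cup Y)$. By $(\dagger)$, condition (I1) follows once we connect $x$ to $y$ in $\Gamma\sms\st(w)$. If $w\notin\Lambda^\perp$, then this is (b). If $w\in\Lambda^\perp$, take a shortest path from $x$ to $y$ in $\Gamma\sms\Lambda$. If this path met $\st(w)$, then the distance in $\Gamma\sms\Lambda$ from $w$ to one of $x,y$ would be at most $\lfloor d/2\rfloor+1<d$, contrary to the choice of $d$. This proves (I1).

Condition (I2) can only fail if one of the two blocks, say $X=\{x\}$, is a single vertex that is dominated by some $w\in\Theta$. Then $\lk(x)\cap\lk(w)=\lk(x)\supset\Lambda$, so $\lk(x)=\Lambda$ by maximality. But then $x$ is isolated in $\Gamma\sms\Lambda$, whereas it is connected to $y$. This proves the claim.

Next let $\Theta'$ be the union of the blocks that meet $\Lambda^\perp$. It satisfies (I1) by $(\dagger)$ and (b). It also satisfies (I2), because a vertex of $\Theta$ that dominates a vertex of $\Lambda^\perp$ lies in $\Lambda^\perp$. By the minimality of $k$ we must have $\Theta'=\Theta$. So every block meets $\Delta:=\Lambda^\perp$.

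By the claim, $\Theta\cap\Delta$ meets at least three components of $\Gamma\sms\Lambda$. Lemma~\ref{lem:dichotomy} gives $\Delta\subset\Theta$. The subgraph $\Delta$ satisfies (I1) by (b), and it satisfies (I2) by the remark on domination in the previous paragraph. Since $\Lambda$ has the form $\{a,b\}^\perp$, we have $\Delta^\perp=\Lambda$. Thus $\Delta$ is a node of type (N1). If $\Theta=\Delta$, then (R5) applies.

Otherwise some block $X$ is not contained in $\Delta$. As $X$ meets $\Delta$, it is not a single vertex, so it is invariant. We set
\[\Theta_1:=X,\qquad\Theta_2:=\Theta\sms(X\sms\Delta).\]
The subgraph $\Theta_2$ is the union of $\Delta$ and the blocks other than $X$. Each of these blocks meets $\Delta$, so $\Theta_2$ satisfies (I1) by $(\dagger)$ and (b). Each of them is invariant or contained in $\Delta$, so $\Theta_2$ satisfies (I2). Both $\Theta_1$ and $\Theta_2$ are proper, and no edge connects $X$ to $\Theta\sms X$. Hence (R3) applies.
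\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:nurules} and~\ref{prop:Rrules}, both $\nu$ and $R$ obey the rules. By Proposition~\ref{prop:decompose} and induction on the number of vertices, they agree on every invariant subgraph. The equality $\nu(\Gamma)=R(\Gamma)$ is the first formula. The second follows from \eqref{eq:rho}, since $\int x^+\,d\delta_0=0$.
\end{proof}

\section{Automorphisms with non-zero $L^2$-torsion}\label{sec:criterion}
To prove Theorem~\ref{thm:criterion} we construct automorphisms for which only prescribed nodes contribute. We write $\widehat\eta(\xi)=\int e^{-i\xi x}\,d\eta(x)$ for the Fourier transform.

\begin{proposition}\label{prop:realize}
For every cluster $\cS$ there is a pure automorphism $\varphi$ such that $\eta_{\Delta'}=0$ for all nodes $\Delta'\notin\cS$, and such that for each $\Delta\in\cS$ we have
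\[\eta_\Delta=c_\Delta\cdot\big(|\chi(\Sigma_\Delta)|\,\delta_0-\kappa(\sigma_\Delta)\big).\]
Here $c_\Delta\in\{\frac12,1\}$, and $\sigma_\Delta$ is a pseudo-Anosov map of a surface $\Sigma_\Delta$.
\end{proposition}

\begin{proof}
We first associate a pure automorphism $\psi_\Delta$ to a single node $\Delta$.

If $\Delta$ has type (N2), then $A_\Delta$ is the fundamental group of the one-holed torus. We let $\psi_\Delta$ be a product of the two transvections between the vertices of $\Delta$ that induces a pseudo-Anosov map $\sigma_\Delta$. It fixes all other vertices, and $\eta_\Delta(\psi_\Delta)=\delta_0-\kappa(\sigma_\Delta)$.

If $\Delta$ has type (N1), we choose vertices $a_1,a_2,a_3\in\Delta$ in distinct components $C_1,C_2,C_3$ of $\Gamma\sms\Delta^\perp$, and we let $S$ be the subgroup they generate. It is the fundamental group of a disc with three punctures in the Artin case, and with three cone points of order two in the Coxeter case. A pseudo-Anosov pure braid induces an automorphism $\sigma$ of $S$ that is a product of partial conjugations $a_i\mapsto a_j^{\pm1}a_ia_j^{\mp1}$. In this product we replace each factor by the corresponding conjugation of $C_i$, which is a component of $\Gamma\sms\st(a_j)$. The result is a pure automorphism $\psi_\Delta$ that restricts to $\sigma$ on $S$, conjugates each $C_i$ by an element of $S$, and fixes all other vertices.

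The group $A_\Delta$ is built from $S$ by successively amalgamating the groups $A_{\Delta\cap C_i}$ along $\langle a_i\rangle$, and then taking the free product with the remaining parts. At each stage $\psi_\Delta$ is, up to an inner automorphism, an automorphism that preserves both factors and is the identity on the new one. By Proposition~\ref{prop:basic} (1) and (5) we obtain
\[\eta_\Delta(\psi_\Delta)=\nu\big((\psi_\Delta)_\Delta\big)-\chi(\Delta)\delta_0=\nu(\sigma)-\chi(S)\delta_0 .\]
In the Artin case this has the required form with $c_\Delta=1$. In the Coxeter case $S$ contains the fundamental group of the one-holed torus with index two, and $\sigma$ restricts to a pseudo-Anosov automorphism of it. By Proposition~\ref{prop:basic} (2) we get the required form with $c_\Delta=\frac12$.

\begin{claim}
Let $\Delta'\neq\Delta$ be a node. Then some representative of the outer class of $\psi_\Delta$ preserves $A_{\Delta'_i}$ for every part $\Delta_i'$ of $\Delta'$. If $\Delta\not\subset\Delta'$, then some representative fixes $\Delta'$ pointwise.
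\end{claim}

Suppose first that $\Delta\not\subset\Delta'$. If $\Delta$ has type (N2), then it is disjoint from $\Delta'$, and $\psi_\Delta$ fixes $\Delta'$. If it has type (N1), then Lemma~\ref{lem:dichotomy} shows that $\Delta'\subset\Delta^\perp\cup C$ for one component $C$ of $\Gamma\sms\Delta^\perp$. Since $S$ commutes with $\Delta^\perp$, the automorphism $\psi_\Delta$ acts on $\Delta^\perp\cup C$ as the conjugation by a single element.

Now suppose that $\Delta\subsetneq\Delta'$. Then $\Delta$ lies in one part $\Delta'\cap C'$ of $\Delta'$. Since $\Delta'^\perp\subset\Delta^\perp$, all the vertices moved by $\psi_\Delta$ lie in the component $C'$. So $\psi_\Delta$ preserves $A_{\Delta'\cap C'}$ and fixes the other parts. This proves the claim.

We let $\varphi$ be the product of the $\psi_\Delta$ with $\Delta\in\cS$, in any order. If $\Delta'\in\cS$, then $\Delta'$ contains no other node of $\cS$, so $\varphi_{\Delta'}=(\psi_{\Delta'})_{\Delta'}$ by the claim. If $\Delta'\notin\cS$, then a representative of $\varphi$ preserves all the free factors $A_{\Delta'_i}$. Proposition~\ref{prop:basic} (5), together with the vanishing of $\nu$ for the group $\Z$, then gives $\eta_{\Delta'}=0$.
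\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $\chi(\cS^\perp)=0$ for all non-empty clusters. Every automorphism has a pure power, so its $L^2$-torsion vanishes by Theorem~\ref{thm:main} and Theorem~\ref{thm:known} (1).

Conversely, let $\cS$ be minimal under inclusion among the non-empty clusters with $\chi(\cS^\perp)\neq0$, and let $\varphi$ be given by Proposition~\ref{prop:realize}. In Theorem~\ref{thm:main} only subsets of $\cS$ can contribute, so by minimality
\[\rt(\varphi)=\chi(\cS^\perp)\int x^+\,d\eta_\cS(x).\]
By Lemma~\ref{lem:surface} the measure $\eta_\cS$ is symmetric and has total mass zero. The identity $|x|=\frac1\pi\int_\R(1-\cos\xi x)\,\xi^{-2}\,d\xi$ therefore gives
\[\int x^+\,d\eta_\cS=\frac12\int|x|\,d\eta_\cS=-\frac1{2\pi}\int_\R\ \prod_{\Delta\in\cS}\widehat{\eta_\Delta}(\xi)\,\frac{d\xi}{\xi^2}.\]
Each factor is
\[\widehat{\eta_\Delta}(\xi)=c_\Delta\int(1-\cos\xi x)\,d\kappa(\sigma_\Delta)(x)\,\geqslant\,0 .\]
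The mapping torus of a pseudo-Anosov map is hyperbolic, so the compactly supported measure $\kappa(\sigma_\Delta)$ is not concentrated at $0$. Hence each factor is positive for all small $\xi\neq0$. It follows that $\rt(\varphi)$ is non-zero, with sign opposite to that of $\chi(\cS^\perp)$.
\end{proof}

\section{Examples from surface automorphisms}\label{sec:examples}
We begin with products of surfaces. For closed surfaces the mapping tori in the next corollary are closed aspherical manifolds of dimension $5$ and $2n+1$.

\begin{corollary}
Let $\sigma_1,\sigma_2$ be orientation preserving pseudo-Anosov maps of surfaces $\Sigma_1,\Sigma_2$.
\begin{enumerate}[font=\normalfont]
\item We have
\[\frac{|\chi(\Sigma_2)|\vol(\sigma_1)}{6\pi}\,\leqslant\,\rt(\sigma_1\times\sigma_2)\,<\,\frac{|\chi(\Sigma_2)|\vol(\sigma_1)+|\chi(\Sigma_1)|\vol(\sigma_2)}{6\pi}.\]
\item Let $v>0$ be the variance of the probability measure $\kappa(\sigma_1)/|\chi(\Sigma_1)|$. As $n\to\infty$, the $n$-fold product satisfies
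\[\rt(\sigma_1\times\dots\times\sigma_1)\,\sim\,\chi(\Sigma_1)^n\sqrt{\frac{nv}{2\pi}}.\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:product} and Lemma~\ref{lem:surface} we have
\[\rt(\sigma_1\times\sigma_2)=\frac12\iint|x+y|\,d\kappa(\sigma_1)(x)\,d\kappa(\sigma_2)(y).\]
The lower bound is Jensen's inequality in $y$. The upper bound is the triangle inequality, and it is strict because both measures give positive mass to both open half-lines. Similarly, the $L^2$-torsion in (2) is $\chi(\Sigma_1)^n$ times the expected positive part of a sum of $n$ independent, identically distributed, bounded random variables with mean $0$ and variance $v$. The assertion follows from the central limit theorem and uniform integrability.
\end{proof}

\begin{example}
Let $\sigma$ be a pseudo-Anosov automorphism of $F_2$. On $A=\Z*(F_2\times F_2)$ consider the automorphism $\varphi=\id*(\sigma\times\id)$, for which $\nu(\varphi)=\kappa(\sigma)-\delta_0$. Since $\chi(A)=0$, the commuting automorphisms $\varphi\times\id$ and $\id\times\varphi$ of the right-angled Artin group $A\times A$ both have zero $L^2$-torsion. Their product does not:
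\[\rt(\varphi\times\varphi)=\frac12\iint\big(|x+y|-|x|-|y|\big)\,d\kappa(\sigma)(x)\,d\kappa(\sigma)(y)\,<\,0 .\]
\end{example}

\begin{example}
Let $n\geqslant2$. Let $\Gamma$ consist of two vertices $p,q$, connected by $n$ paths of length two with midpoints $a_1,\dots,a_n$ and by one path of length three. The right-angled Artin group $A_\Gamma$ is one-ended and is not a direct product. For two vertices $a,b$ in different parts of a node $\Delta$, the set $\lk(a)\cap\lk(b)=\Delta^\perp$ separates $a$ from $b$. It follows that the only node is $\Delta=\{a_1,\dots,a_n\}$, and $\chi(\Delta^\perp)=-1$. Thus
\[\rt(\varphi)=-\rt(\varphi_\Delta)\]
for every pure $\varphi$, and every outer automorphism of $F_n$ occurs as some $\varphi_\Delta$.
\end{example}

\begin{thebibliography}{AGHK23}

\bibitem[AGHK23]{AGHK} N. Andrew, Y. Guerch, S. Hughes and M. Kudlinska, \emph{Homology growth of polynomially growing mapping tori}, preprint (2023).

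\bibitem[AM15]{AM15} Y. Antol\'in and A. Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. 704 (2015).

\bibitem[Br86]{Br86} L. G. Brown, \emph{Lidskii's theorem in the type II case}, in: Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123 (1986).

\bibitem[Cl17]{Cl17} M. Clay, \emph{$\ell^2$-torsion of free-by-cyclic groups}, Q. J. Math. 68 (2017).

\bibitem[DW19]{DW19} M. Day and R. Wade, \emph{Relative automorphism groups of right-angled Artin groups}, J. Topol. 12 (2019).

\bibitem[De11]{De11} C. Deninger, \emph{Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents}, J. Reine Angew. Math. 651 (2011).

\bibitem[DFL15]{DFL15} J. Dubois, S. Friedl and W. L\"uck, \emph{The $L^2$-Alexander torsion is symmetric}, Algebr. Geom. Topol. 15 (2015).

\bibitem[DFL16]{DFL16} J. Dubois, S. Friedl and W. L\"uck, \emph{The $L^2$-Alexander torsion of 3-manifolds}, J. Topol. 9 (2016).

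\bibitem[Fi24]{Fi24} E. Fioravanti, \emph{Coarse-median preserving automorphisms of special groups}, Geom. Topol. 28 (2024).

\bibitem[GPR12]{GPR12} M. Gutierrez, A. Piggott and K. Ruane, \emph{On the automorphisms of a graph product of abelian groups}, Groups Geom. Dyn. 6 (2012).

\bibitem[HS07]{HS07} U. Haagerup and H. Schultz, \emph{Brown measures of unbounded operators affiliated with a finite von Neumann algebra}, Math. Scand. 100 (2007).

\bibitem[HS09]{HS09} U. Haagerup and H. Schultz, \emph{Invariant subspaces for operators in a general $\mathrm{II}_1$-factor}, Publ. Math. Inst. Hautes \'Etudes Sci. 109 (2009).

\bibitem[HL25]{HL25} S. Hughes and W. L\"uck, \emph{$L^2$-torsion of automorphisms}, arXiv:2510.20959.

\bibitem[La95]{La95} M. Laurence, \emph{A generating set for the automorphism group of a graph group}, J. London Math. Soc. 52 (1995).

\bibitem[L\"u02]{Lu02} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer (2002).

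\bibitem[L\"u18]{Lu18} W. L\"uck, \emph{Twisting $L^2$-invariants with finite-dimensional representations}, J. Topol. Anal. 10 (2018).

\bibitem[LS99]{LS99} W. L\"uck and T. Schick, \emph{$L^2$-torsion of hyperbolic manifolds of finite volume}, Geom. Funct. Anal. 9 (1999).

\bibitem[M\"u98]{Mu98} B. M\"uhlherr, \emph{Automorphisms of graph-universal Coxeter groups}, J. Algebra 200 (1998).

\bibitem[SS19]{SS19} A. Sale and T. Susse, \emph{Outer automorphism groups of right-angled Coxeter groups are either large or virtually abelian}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[Sc06]{Sc06} H. Schultz, \emph{Brown measures of sets of commuting operators in a type $\mathrm{II}_1$ factor}, J. Funct. Anal. 236 (2006).

\bibitem[Se89]{Se89} H. Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989).

\bibitem[Ti88]{Ti88} J. Tits, \emph{Sur le groupe des automorphismes de certains groupes de Coxeter}, J. Algebra 113 (1988).

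\end{thebibliography}

\end{document}
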